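# The random-field specific heat near the zero-field transition: rigorous crossover behavior on the square lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** The specific heat of the square-lattice Ising model in a weak Gaussian random field of strength $h$ is analyzed rigorously near the zero-field critical temperature $T_c$. The field cuts off the logarithmic divergence at reduced temperatures of order $h^{8/7}$. The value left at $T_c$ is $\frac87A\ln(1/h)+O(1)$, where $A$ is Onsager's amplitude. Heat pulses yield the same logarithm on both sides of $T_c$. The crossover scaling function is shown to exist. At and above $T_c$, and slightly below it, the signal measured by birefringence agrees with the specific heat up to an error that vanishes with $h$. The exponent of the three-dimensional transition is not determined.

## I. Introduction

The random-field Ising model (RFIM) orders at weak disorder in dimension $d=3$ [1] but not in $d=2$ [2]. In both cases a small field strongly changes the specific heat $C^m$ near the zero-field transition. Slanič and Belanger [3] measured this change in $\mathrm{Fe_{0.93}Zn_{0.07}F_2}$. They reported a symmetric logarithmic peak, agreement between birefringence and pulsed heat data, and a collapse of the data onto a scaling function. Later ground-state computations for $d=3$ gave estimates of the exponent $\alpha$ from about $-0.6$ to about $0$ [4].

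The collapse rests on the crossover hypothesis [5]
$$C^m\simeq h^{-2\alpha^*/\phi}\,g(t\,h^{-2/\phi}),\tag{1}$$
where $t=(T-T_c)/T_c$, $\alpha^*$ is the zero-field exponent and $\phi$ is the crossover exponent. When the zero-field singularity is $-A\ln|t|$, the hypothesis becomes
$$C^m\simeq\frac{2A}{\phi}\ln\frac1h+G(t\,h^{-2/\phi}),\tag{2}$$
with $G$ finite at the origin. Ferreira et al. [6] found this form in a two-dimensional dilute antiferromagnet.

Our main purpose is to prove Eq. (2) for the square lattice, with $\phi=7/4$. To our knowledge, neither form has been proved for a short-range model in finite dimension. The closest rigorous work is at $T=T_c$ and does not treat temperature derivatives. Caravenna, Sun and Zygouras [7] and Bowditch and Sun [8] constructed the continuum limit in a bounded domain. Ref. [7] raised the problem of passing to the bulk free energy. Ding, Huang and Xia [9] proved that the influence of the boundary on one spin decays on the length $h^{-8/7}$. Such a bound does not suffice for $C^m$. Spin correlations fall off as $r^{-1/4}$ and energy correlations as $r^{-2}$, so estimating one by the other loses a power of $h$.

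A second purpose is to test the optical method. Birefringence measures the exchange energy, whereas a calorimeter also registers the energy of the spins in the field. We bound the difference between the two signals.

We fall short of the three-dimensional question raised in Ref. [3]. The logarithm below is that of Onsager, cut off by the field, and it gives no value of $\alpha$ for $d=3$.

## II. Mathematical Details

The Hamiltonian is
$$\mathcal H=-\sum_e\sigma_e-\sum_xh_x\sigma_x .$$
Here $\sigma_e=\sigma_x\sigma_y$ for a nearest-neighbor bond $e=xy$, and the $h_x$ are independent centered Gaussians of variance $h^2$. We write $\mathbb E$ for the disorder average and $\|\cdot\|_q$ for its $L^q$ norm. We put
$$g_x=h_x/T,\quad s=h^2/T^2,\quad w=\max(|t|,h^{8/7}),\quad \ell=\lfloor1/w\rfloor .$$
Thus $|t|\ell\le1$ and $s\ell^{7/4}\le C$. Throughout, $h$ and $|t|$ are small, and $c,C$ are positive constants independent of them.

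The averaged energy per site is $U$, its exchange part is $U_b$, and $C^m=dU/dT$. All estimates are made on a large torus, uniformly in its size. The square of radius $r$ is $\Lambda_r$. The infinite-volume zero-field plus state is $\langle\cdot\rangle_\infty$, and $\epsilon_e=\sigma_e-\langle\sigma_e\rangle_\infty$.

We use four facts about the zero-field model. The first three hold when $r|t|$ is bounded, with constants depending on the bound. They are the critical estimates of Refs. [10], extended to this range in Ref. [11].

- **(P1)** With plus boundary spins, the magnetization at the center of $\Lambda_r$ lies between $cr^{-1/8}$ and $Cr^{-1/8}$.
- **(P2)** For fixed $k>1$, the wired Fortuin–Kasteleyn (FK) model connects $\Lambda_r$ to $\Lambda_{kr}^c$ with probability between $c$ and $1-c$.
- **(P3)** With plus boundary spins, $\langle\epsilon_e\rangle\le C/r$ at the center of $\Lambda_r$.
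- **(P4)** The probability in (P2) tends to zero as $tr\to+\infty$ [11].

We also use the inequality of Ding, Song and Sun [12]. In a ferromagnet with arbitrary fields, the covariance of two spins is at most their zero-field correlation.

Boundary effects are handled by the disagreement percolation of Aizenman, Harel and Peled [13]. Give each bond the common spin of its ends if it is FK-open, and the value $0$ otherwise. Take two independent copies in the same fields, and let $\mathcal D$ be the set of sites and bonds where the first copy exceeds the second. Connection within $\mathcal D$ is written $\leftrightarrow$. A "$\pm$ condition" fixes spins to $+$ in the first copy and $-$ in the second. The following properties hold [13].

- **(D1)** With a $\pm$ condition on a set $O$, we have $\mathbb P(x\leftrightarrow O)=\frac12(\langle\sigma_x\rangle^+-\langle\sigma_x\rangle^-)$. The two states can be coupled to agree outside the cluster of $O$.
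- **(D2)** With $\pm$ conditions on two sets $S$ and $S'$, the probability of $S\leftrightarrow S'$ is
$$p(S,S')=1-\frac{Z^{+-}Z^{-+}}{Z^{++}Z^{--}},$$
where the superscripts give the spins on $S$ and $S'$. It does not depend on the fields in $S\cup S'$.
- **(D3)** Events increasing in $\mathcal D$ are positively correlated. Inside a region they are most likely under the $\pm$ condition on its boundary.

**Lemma 1.** *Let the fields be arbitrary, with infinite values allowed, and let $S,S'$ be nonadjacent.*

*(i) $p=p(S,S')$ is at most its zero-field value.*

*(ii) Changing the spins prescribed on one set changes the probability of any configuration on the other by a factor between $(1-p)^2$ and $(1-p)^{-2}$.*

*(iii) Let $O\subset\Lambda_{4r}^c$, with $r|t|$ bounded. Then $p(\Lambda_r,O)$ is at most $C$ times the total variation distance on $\Lambda_{3r}$ between the states with $+$ and with $-$ on $O$.*

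*Proof.* (i) Contract each set to one spin and sum over the other spins. This leaves a coupling $K'$ with $e^{-4K'}=1-p$, together with two fields. Cancel those fields and apply Ref. [12] to $\tanh K'$.

In zero field, $1-p$ is the square of the wired FK probability of no connection. Applying (P2) in concentric annuli therefore gives, for all fields,
$$p(\Lambda_\rho,\Lambda_r^c)\le\min\{1-c,\;C(\rho/r)^c\}\qquad(r\ge2\rho,\ r|t|\text{ bounded}).\tag{3}$$

(ii) Let $F(\eta,\zeta)$ be the logarithm of the partition function with spins $\eta$ on $S$ and $\zeta$ on $S'$. Consider the mixed difference
$$F(\eta,\zeta)-F(\eta',\zeta)-F(\eta,\zeta')+F(\eta',\zeta').$$
By the FKG inequality it is nonnegative when $\eta\ge\eta'$ and $\zeta\ge\zeta'$. It is additive in each pair, so in that case it is at most its value for the extreme configurations, $-\ln(1-p)$. A general mixed difference is a sum of four such terms, two of each sign, based at the all-minus configurations. Its modulus is thus at most $-2\ln(1-p)$, which proves (ii).

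(iii) Let $f$ and $f'$ be the densities of the plus state relative to the minus state on $\Lambda_r$ and on $\Lambda_{2r+1}$. The function $f$ is increasing with mean one, so $p=1-f(-)/f(+)\le2\max|f-1|$. Also, $f$ is the conditional mean of $f'$, and $f'$ depends only on spins outside $\Lambda_{2r}$. By (ii) and Eq. (3), $\max|f-1|\le C\langle|f'-1|\rangle^-$. ∎

The next lemma supplies the control of the energy. Let $Q$ be a square of side at most $C\ell$. Let $B,B'\subset Q$ be rectangles with sides at most $2\ell$, at distance at least $\ell$ from $Q^c$. Assign each bond to its lower or left end, and define
$$Y_B=\frac1\ell\sum_{e\in B}\epsilon_e,\qquad Y_0=1,\quad Y_1=Y_B,\quad Y_2=Y_BY_{B'}-\langle Y_BY_{B'}\rangle_\infty .$$

**Lemma 2.** *Let $\langle\cdot\rangle$ be any mixture of zero-field states in $Q$ with arbitrary boundary spins. For distinct sites $x_1,\dots,x_n\in Q$, let $d_i$ be the distance from $x_i$ to the other sites and to $Q^c$. Then for $k=0,1,2$,*
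$$|\langle Y_k\,\sigma_{x_1}\cdots\sigma_{x_n}\rangle|\le C^{n+1}\prod_id_i^{-1/8}.$$

*Proof.* Put $\Gamma_{ef}=\langle\epsilon_e\epsilon_f\rangle_\infty$ and $d=1+|e-f|$. With any spins outside a square of radius $r$ centered at $x$ or $e$,
$$|\langle\sigma_x\rangle|\le Cr^{-1/8},\qquad|\langle\epsilon_e\rangle|\le C/r,\qquad|\langle\epsilon_e\epsilon_f\rangle-\Gamma_{ef}|\le Cd^{-2}(d/r)^c,\tag{4}$$
the last for $d\le r/3$.

The first bound is (P1). For the second, condition $\epsilon_e$ on the spins outside the square of radius $r/3$. By Griffiths' inequalities and (P3), the result is at most $C/r$. Its mean in $\langle\cdot\rangle_\infty$ is zero, so its absolute mean is at most $2C/r$. Lemma 1(ii) transfers this bound to every boundary condition.

For the third, condition $\epsilon_e$ and $\epsilon_f$ on the spins outside squares of radius $d/4$. Their product becomes a function bounded by $Cd^{-2}$, so $|\Gamma_{ef}|\le Cd^{-2}$. Then apply Lemma 1(ii) and Eq. (3).

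Now surround each factor of a product by a square whose radius is a small fixed fraction of its distance to the other factors and to $Q^c$. Conditioned on the exterior, the squares are independent, so the bounds (4) multiply. Factors at bounded distance from another are simply bounded by a constant. This proves the case $k=0$.

Let $r_e=1+\min(\ell,\min_i|e-x_i|)$. At most one $i$ satisfies $|e-x_i|<d_i/2$. Inserting $\epsilon_e$ therefore worsens the bound on the spins by at most $C^n(\ell/r_e)^{1/8}$. For $k=1$ it remains to note that
$$\ell^{-1}\sum_er_e^{-1}(\ell/r_e)^{1/8}\le C(n+1).$$

For $k=2$, enclose a pair with $d\le r_e/10$ in one square and use the third bound in (4). These pairs contribute a factor at most
$$C\ell^{-2}\sum_e(\ell/r_e)^{1/4}\sum_{f:\,d\le r_e}d^{-2}(d/r_e)^c\le C(n+1).$$
Any other pair has $d\ge c\max(r_e,r_f)$, so its bonds receive separate squares. The products $\epsilon_e\epsilon_f$ contribute at most $C(n+1)^2$, as for $k=1$. The subtracted terms $\Gamma_{ef}$ contribute at most $C\ell^{-2}\sum_e[1+\ln(2\ell/r_e)]\le C(n+1)$. ∎

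We now switch on fields in $Q$. Put
$$u_x=\tanh g_x,\qquad W=\prod_{x\in Q}(1+u_x\sigma_x),\qquad N_k=\langle Y_kW\rangle .$$
The thermal average of $Y_k$ in the field is $N_k/N_0$. Let $m_x$ denote the magnetization in the field.

**Lemma 3.** *Let the $g_x$ have variances at most $s$, and let $\langle\cdot\rangle$ be independent of them. For every finite $q$,*
$$\|N_k\|_q\le C_q,\qquad\|1/N_0\|_q\le C_q,\qquad s\sum_{x\in Q}\mathbb E\,m_x^2\le C.$$
*If $Q$ has side $r$, then also $\|N_0-1\|_q\le C_q(sr^{7/4})^{1/2}$.*

*Proof.* Expand $W=\sum_Iu_I\sigma_I$ over subsets $I$. Bonami's inequality for the signs of the $u_x$, followed by Minkowski's inequality, gives for $q\ge2$
$$\Big\|\sum_Ia_Iu_I\Big\|_q^2\le\sum_I(C_qs)^{|I|}a_I^2 .$$
Lemma 8.3 of Ref. [7] gives, for a square of side $r$,
$$\sum_{x_1,\dots,x_n}\prod_id_i^{-1/4}\le C^nr^{7n/4}(n!)^{1/4}.$$
With Lemma 2, we get $\|N_k\|_q^2\le C\sum_n(C_qsr^{7/4})^n(n!)^{-3/4}$. Omitting $n=0$ gives the bound on $N_0-1$.

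Next, $m_x=N^x/N_0$ with $N^x=\langle\sigma_xW\rangle$. Separating the terms with $x\notin I$ from those with $x\in I$ gives
$$s\sum_x\|N^x\|_4^2\le C\sum_I\big(|I|+s^2|Q|\big)(Cs)^{|I|}\langle\sigma_I\rangle^2\le C.\tag{5}$$

For the negative moments we use a standard convexity argument, applied to this model in Ref. [8]. Write $N_0=Z/e^{L}$, where $Z=\langle e^{\sum g_x\sigma_x}\rangle$ and $L=\sum\ln\cosh g_x$. Since $s^2|Q|$ is small, $L-\mathbb EL$ is small and has bounded exponential moments of any fixed order.

By the Paley–Zygmund inequality, $N_0\ge1/2$ with probability at least $c$. By Eq. (5), there is then a set of fields, of probability at least $c$, on which $\ln Z\ge\mathbb EL-C$ and $s\sum m_x^2\le C$. The function $\ln Z$ is convex with gradient $(m_x)$. Hence everywhere
$$\ln Z\ge\mathbb EL-C-C\Delta,$$
where $\Delta$ is the distance to that set in standardized Gaussian coordinates. Gaussian concentration gives $\Delta$ Gaussian tails, which bounds $\|1/N_0\|_q$. The estimate of $\sum\mathbb E\,m_x^2$ now follows from Eq. (5) and Hölder's inequality. ∎

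Lemmas 2 and 3 control distances up to $\ell$. Larger distances require decay of correlations for whole blocks, in a range of temperatures around $T_c$. Crossing estimates for $\mathcal D$ in a weak field were first used in Ref. [9]. Step 4 below is the argument of Refs. [2,14], and Step 5 is modeled on Simon's inequality [15].

**Lemma 4.** *There is $\tau_0\in(0,1)$ such that, for $t\ge-\tau_0h^{8/7}$ and $R\ge10$,*
$$\mathbb E\,p(\Lambda_{5\ell},\Lambda_{R\ell}^c)\le Ce^{-cR}.$$

*Proof.* In Steps 1–5, all lengths are assumed smaller than $1/|t|$. Step 6 chooses $\tau_0$ to ensure this.

*Step 1: zero field.* Let $\mathbb P_0$ be the product of two copies of $\langle\cdot\rangle_\infty$. By (P2) and (D2), $\mathcal D$ connects $\Lambda_r$ to $\Lambda_{8r}^c$ with probability at least $c$ under $\pm$ conditions. By Lemma 1(ii), it crosses $\Lambda_{4r}\setminus\Lambda_{2r}$ with $\mathbb P_0$-probability at least $c$. It therefore crosses a $2r\times8r$ rectangle the short way with probability at least $c$.

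Call a bond open when it and both its ends lie in $\mathcal D$. This percolation is positively associated and invariant under the lattice symmetries. For any such process, a lower bound on short-way crossings implies one on long-way crossings, uniformly in the scale [16]. By (D3), with probability at least $c$ an open circuit in $\Lambda_{2r}$ surrounds $\Lambda_r$.

Let $M$ count the sites of $\Lambda_r$ connected to the boundary of $\Lambda_{3r}$ if such a circuit exists, and put $M=0$ otherwise. By (P1), (D1), Lemma 1(ii) and (D3), the mean of $M$ is at least $cr^{15/8}$. Two sites $x,y$ are both counted with probability at most $C(1+|x-y|)^{-1/4}$. The mean of $M^2$ is thus at most $Cr^{15/4}$. Hence the increasing event $\mathcal E=\{M\ge cr^{15/8}\}$ has $\mathbb P_0(\mathcal E)\ge c$.

*Step 2: weak fields.* Add the random fields in $Q=\Lambda_{6r}$. The probability of $\mathcal E$ becomes $X/N_0^2$, where $X$ is the $\mathbb P_0$-mean of $1_{\mathcal E}W(\sigma)W(\sigma')$. For $j$ independent zero-field copies, let $\Omega_j=\mathbb E\prod_{a\le j}W(\sigma^a)$. The thermal means of $\Omega_j$ and $\Omega_j^2$ are
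$$\mathbb E\,N_0^j\qquad\text{and}\qquad\mathbb E\Big[N_0(g+g')\prod_x(1+u_xu_x')\Big]^j,$$
where $g'$ is an independent copy of $g$. Both tend to $1$ as $sr^{7/4}\to0$, by Lemma 3 and because $s^2r^2\to0$. Thus $\Omega_j\to1$ in mean square. Taking $j=2$ and $j=4$ shows that $X-\mathbb P_0(\mathcal E)\to0$ in $L^2$.

Call the fields in $Q$ *good* if $\mathcal E$ has probability at least $c$ under every pair of boundary conditions on $Q$. Take $r=\lfloor\varepsilon h^{-8/7}\rfloor$. By Lemma 1(ii), the probability $\delta$ that the fields are not good can be made arbitrarily small by reducing $\varepsilon$, with $c$ unchanged.

*Step 3: from one site to a block.* Impose the $\pm$ condition on $O=\Lambda_n^c$. Define
$$a(n)=\mathbb E\,\mathbb P(\Lambda_r\leftrightarrow O),\qquad m(n)=\mathbb E\,\mathbb P(0\leftrightarrow O).$$
Both decrease with $n$, by (D3). On $\mathcal E\cap\{\Lambda_r\leftrightarrow O\}$, every counted site is joined to $O$ through the circuit. For good fields, (D3) therefore gives
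$$\sum_{x\in\Lambda_r}\mathbb P(x\leftrightarrow O)\ge cr^{15/8}\,\mathbb P(\Lambda_r\leftrightarrow O).$$

For other fields use $\mathbb P(\Lambda_r\leftrightarrow O)\le p(Q,O)$, which is independent of the fields in $Q$. By Lemma 1(iii) and (D1), $p(Q,O)\le C\,\mathbb P(\Lambda_{18r}\leftrightarrow O)$. Covering $\Lambda_{18r}$ by translates of $\Lambda_r$, we obtain for $n\ge40r$
$$a(n)\le Cr^{1/8}m(n-r)+C\delta\,a(n-18r).$$
Fix $\varepsilon$ so that $C\delta\le1/2$. Iteration gives $a(n)\le Cr^{1/8}m(n/3)+Ce^{-cn/r}$.

*Step 4: the Imry–Ma bound.* Let $\theta$ be the spatial mean of $g_x$ over $\Lambda_n$. It is Gaussian with variance $s/|\Lambda_n|$ and independent of the remaining field components. Let $F=\ln(Z^+/Z^-)$ in $\Lambda_{2n}$. Then
$$\partial_\theta F=\sum_{x\in\Lambda_n}\big(\langle\sigma_x\rangle^+-\langle\sigma_x\rangle^-\big)\ge0 .$$
The total increase of $F$ as $\theta$ runs over the real line is $-\ln[1-p(\Lambda_n,\Lambda_{2n}^c)]\le C$. Bounding the Gaussian density by its maximum gives
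$$2|\Lambda_n|\,m(3n)\le\mathbb E\,\partial_\theta F\le C(|\Lambda_n|/s)^{1/2}.$$
Thus $m(3n)\le C/(n\sqrt s)$. Since $sr^{7/4}\ge c$, Step 3 gives $a(n)\le Cr/n$.

*Step 5: a large annulus.* Put $O=\Lambda_{8n}^c$ and couple the two states as in (D1). Cover the boundary of $\Lambda_{5n}$ by $Cn/r$ translates of $\Lambda_r$. The averaged number of translates containing a disagreement is at most $C(n/r)\,a(2n)\le C$.

Convert one boundary configuration of $\Lambda_{5n}$ into the other, one translate at a time, regarding the other boundary spins as infinite fields. By Lemma 1(ii) and Eq. (3), each change moves the law on $\Lambda_{3n}$ by at most $C(r/n)^c$ in total variation. Lemma 1(iii) now yields
$$\kappa(n):=\mathbb E\,p(\Lambda_n,\Lambda_{8n}^c)\le C(r/n)^c.$$

*Step 6: iteration.* Fix $n/r$ so large that $\kappa(n)$ is below a small absolute constant $\kappa_0$. Then choose $\tau_0$ so that $100n|t|\le1$ whenever $|t|\le\tau_0h^{8/7}$. For $t>\tau_0h^{8/7}$, Lemma 1(i) and (P4) give $\kappa(n)\le\kappa_0$ with $n$ a large multiple of $1/t$. In both cases $n$ is comparable to $\ell$.

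A path from $\Lambda_{5\ell}$ to $\Lambda_{R\ell}^c$ crosses a chain of $k\ge cR-C$ disjoint translates of $\Lambda_{8n}\setminus\Lambda_n$ centered on $n\mathbb Z^2$. There are at most $C^{k+1}$ such chains. By (D3) and independence of the fields, each is crossed with averaged probability at most $\kappa_0^k$. Choosing $\kappa_0$ small proves the lemma. ∎

## III. Results and Discussion

In zero field, Onsager's solution gives $C^m=-A\ln|t|+A_1+o(1)$, with
$$A=\frac8{\pi T_c^2}=\frac2\pi\ln^2(1+\sqrt2).$$
On a torus of side $n$ with $n|t|$ bounded, the zero-field specific heat is $A\ln n+O(1)$ [17]. The field changes this behavior as follows.

**Theorem 1.** *Let $h>0$ and $|t|$ be small, and let $w=\max(|t|,h^{8/7})$.*

*(a) On both sides of $T_c$, $|U(T,h)-U(T,0)|\le Cw$. The same bound holds for $U_b$.*

*(b) For $t\ge-\tau_0h^{8/7}$,*
$$\big|C^m(T,h)+A\ln w\big|\le C .$$
*In particular, $C^m(T_c,h)=\frac87A\ln(1/h)+O(1)$.*

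*(c) In the range of (b),*
$$\big|C^m-dU_b/dT\big|\le Ch^{6/7}\sqrt{\ln(1/h)}.$$

*Proof.* Let $\langle\cdot\rangle$ be the torus state with the fields in $Q$ switched off, and let $\langle\cdot\rangle_h$ be the full state. The former is independent of the fields in $Q$ and satisfies the hypothesis of Lemma 2. By Lemma 3,
$$\|\langle Y_k\rangle_h\|_q=\|N_k/N_0\|_q\le C_q .\tag{6}$$
Taking $k=1$ and $B$ a square of side $\ell$ gives $|U_b(T,h)-U(T,0)|\le C/\ell$. Gaussian integration by parts gives $|U-U_b|\le h^2/T\le Cw$. This proves (a).

Let $X_b$ and $X_h$ be the averaged thermal variances per site of $\sum\sigma_e/T$ and $\sum g_x\sigma_x$. Let $X_{bh}$ be their averaged covariance per site. Then
$$C^m=X_b+2X_{bh}+X_h,\qquad dU_b/dT=X_b+X_{bh},\qquad X_{bh}^2\le X_bX_h.\tag{7}$$

To estimate $X_b$, tile the torus by rectangles with sides between $\ell$ and $2\ell$, and let $B$ be the one containing the origin. By translation invariance,
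$$X_b=\frac{\ell^2}{T^2|B|}\sum_{B'}\mathbb E\,\mathrm{Cov}_h(Y_B,Y_{B'}).$$
If $B'$ is within $30\ell$ of $B$, Eq. (6) shows that its term is $\langle Y_BY_{B'}\rangle_\infty+O(1)$.

For the other blocks, take separate squares $Q,Q'$ around $B,B'$. Let $\varphi,\varphi'$ be the means of $Y_B,Y_{B'}$ conditioned on the spins outside these squares. The covariance of $Y_B$ and $Y_{B'}$ equals that of $\varphi$ and $\varphi'$.

Let $\nu$ be the law of the boundary spins $\eta$ of $Q$ in $\langle\cdot\rangle$. Let $N_k^\eta$ denote $N_k$ with that boundary condition. Then $\varphi=N_1^\eta/N_0^\eta$, and $\eta$ has weight $\nu(\eta)N_0^\eta/N_0$ in the full state. Hence
$$\langle|\varphi|\rangle_h=\frac1{N_0}\sum_\eta\nu(\eta)\,|N_1^\eta| .$$
Since $\nu$ does not depend on the fields in $Q$, Lemma 3 bounds this quantity in $L^4$. If $Q'$ and its boundary lie outside $\Lambda_{R\ell}$, Lemma 1(ii) gives
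$$|\mathrm{Cov}_h(\varphi,\varphi')|\le C\,p(\Lambda_{5\ell},\Lambda_{R\ell}^c)\,\langle|\varphi|\rangle_h\langle|\varphi'|\rangle_h .$$
By Hölder's inequality and Lemma 4, the disorder average is at most $Ce^{-cR}$. The distant blocks therefore contribute $O(1)$ in total.

It follows that $X_b=S_\ell+O(1)$, where $S_\ell$ is the sum per site of $\Gamma_{ef}/T^2$ over pairs with $|e-f|\le\ell$. The exact cutoff is immaterial because $|\Gamma_{ef}|\le Cd^{-2}$.

Now repeat this computation in zero field on a torus of side $100\ell$. There are boundedly many distant blocks, and each contributes $O(1)$. The specific heat of that torus is thus $S_\ell+O(1)$, and by Ref. [17] it is $A\ln\ell+O(1)$. Therefore
$$X_b=-A\ln w+O(1).\tag{8}$$

Finally, let $c_y=\mathrm{Cov}_h(\sigma_0,\sigma_y)\ge0$. For $y\ne0$, two integrations by parts give
$$\mathbb E\,g_0g_yc_y=s^2\,\mathbb E\,(4m_0m_yc_y-2c_y^2)\le4s^2\,\mathbb E\,c_y .$$
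Lemmas 1 and 4 give $\sum_y\mathbb E\,c_y\le C\ell^2$. Hence $X_h\le s+Cs^2\ell^2\le Ch^{12/7}$. Equations (7) and (8) prove (b) and (c) on the torus. At fixed $h$, Lemma 4 makes the covariance sums converge uniformly in $T$ as the torus grows, so the bounds pass to the thermodynamic limit. ∎

Part (a) has a direct calorimetric meaning. Consider a heat pulse from $t_1$ to $t_2$, and put $w=\max(|t_1|,|t_2|,h^{8/7})$. If $t_2-t_1\ge cw$, then (a) and Onsager's formula give
$$\frac{\Delta U}{\Delta T}=-A\ln w+O(1).$$
The measured logarithm thus has equal amplitudes above and below $T_c$. The same statement holds for the exchange energy.

The bounded remainder in Theorem 1(b) is the scaling function of Eq. (2). Put $\xi=h^{-8/7}$ and $\tau=t\xi$.

**Theorem 2.** *As $h\to0$, $C^m-\frac87A\ln(1/h)$ converges, as a distribution in $\tau\in\mathbb R$, to*
$$G(\tau)=-A\ln|\tau|+A_1+\Psi''(\tau),$$
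*with $\Psi$ given by Eq. (10). For $\tau>-\tau_0$, $G$ is a locally bounded function and $G(\tau)=-A\ln\max(1,\tau)+O(1)$. In that range the averages over all bounded intervals converge.*

*Proof.* Constants may now depend on a bound for $|\tau|$. Let $P$ be the averaged logarithm of the partition function per site, and define
$$\Psi_h(\tau)=\xi^2\,\big[P(T,h)-P(T,0)-\mathbb E\ln\cosh g_0\big].$$
For a finite set $S$, let $\mathcal R_S=\langle\prod_{x\in S}(1+u_x\sigma_x)\rangle_\infty$. Then $\Psi_h$ is the limit of $\xi^2\,\mathbb E\ln\mathcal R_S/|S|$ over growing squares.

The derivative of $\mathbb E\ln\mathcal R_S$ with respect to the variance of $g_x$ is $-\frac12\mathbb E\,m_x^2+O(s)$. By Lemma 3, switching off the fields in any union of squares of side $\xi$ therefore costs $O(1)$ per square. In particular, $|\Psi_h|\le C$.

Cover the plane by squares $S_L$ of side $L\xi$, separated by corridors of width $\xi$. Removing the fields from the corridors costs $O(L)$ per square. By (P2) and the FKG inequality, the corridor around a square has no FK crossing with probability at least $e^{-CL}$. Lemma 1(ii) then shows that the joint spin law of the squares factorizes, up to a factor $e^{\pm CL}$ per square. Consequently
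$$\big|\Psi_h(\tau)-L^{-2}\,\mathbb E\ln\mathcal R_{S_L}\big|\le C/L.\tag{9}$$

For $\tau\ne0$, the functions $\xi^{n/8}\langle\sigma_{\xi z_1}\cdots\sigma_{\xi z_n}\rangle_\infty$ converge in measure to the massive Ising correlations $f_n(z;\tau)$ [18]. Lemma 2 and the summation bound in Lemma 3 give convergence in $L^2$ and uniform control of the terms with large $n$. These are the hypotheses of Theorem 2.3 of Ref. [7]. By that theorem, $\mathcal R_{S_L}$ converges in law to
$$\mathcal Z_L(\tau)=1+\sum_{n\ge1}\frac{T_c^{-n}}{n!}\int_{[0,L]^{2n}}f_n(z;\tau)\,\omega(dz_1)\cdots\omega(dz_n),$$
where $\omega$ is white noise. The positive and negative moments in Lemma 3 make $\ln\mathcal R_{S_L}$ uniformly integrable. Letting $h\to0$ and then $L\to\infty$ in Eq. (9) gives
$$\Psi_h(\tau)\to\Psi(\tau)=\lim_{L\to\infty}L^{-2}\,\mathbb E\ln\mathcal Z_L(\tau).\tag{10}$$

Now $C^m=\partial_t[(1+t)^2\partial_tP]$, and the term $\mathbb E\ln\cosh g_0$ contributes $O(h^2)$ to it. Integrating twice by parts against a smooth test function shows that $C^m(T,h)-C^m(T,0)\to\Psi''$. Adding Onsager's formula proves the first assertion.

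For $\tau>-\tau_0$, Theorem 1(b) bounds the converging functions locally uniformly. The bound passes to $G$ and allows indicator functions of intervals as test functions. ∎

Since $G$ is bounded at the origin, $\Psi''$ must contain a term $+A\ln|\tau|$ that exactly cancels the Onsager singularity. The cancellation comes from distances beyond $h^{-8/7}$, where Lemma 4 replaces the critical power laws by exponential decay.

Three limitations should be stated. For $t<-\tau_0h^{8/7}$, we control pulses and smooth averages, but not $C^m$ at each temperature. The model has Gaussian fields and uniform exchange, so the random-exchange effects of a dilute antiferromagnet are absent. Finally, the zero-field estimates (P1)–(P4) and the circuits of Lemma 4 are two-dimensional. Whether $\alpha=0$ at the $d=3$ transition remains open.

In summary, the square-lattice RFIM obeys the crossover law (2) with $\phi=7/4$, and its scaling function exists. The specific heat at $T_c$ is finite in any weak random field and grows as $\frac87A\ln(1/h)$. Pulsed heat measurements give a symmetric logarithm outside the cutoff. At and above $T_c$, the birefringence signal reproduces the specific heat with an error that vanishes as a power of the field.
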